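\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\a{{\mathfrak a}}
\def\b{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\m{{\mathfrak m}}
\def\J{{\mathcal J}}
\def\I{{\mathcal I}}
\def\C{{\mathcal C}}
\def\sO{{\mathcal O}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Jac{{\mathrm{Jac}}}
\def\id{{\mathrm{id}}}
\def\qq{{\langle q\rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\len}{length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propdef}[thm]{Proposition-Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}
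\numberwithin{equation}{section}

\title[The power of the Jacobian ideal in subadditivity]{The power of the Jacobian ideal\\ in the subadditivity formula for log pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Applied to $n+1$ ideals, Takagi's subadditivity formula for log pairs uses $n$ copies of the Jacobian ideal. We prove that $(1-\varepsilon)n+O(1)$ copies suffice on every normal variety. At a singular point of klt type, $\varepsilon$ can be taken to be the limit $F$-signature and the formula for two ideals improves as well, with sharp constants. For test ideals, we determine the optimal correction per factor.
\end{abstract}

\maketitle

\section*{Introduction}
Many applications of multiplier ideals rest on their behavior under products. Let $X$ be a normal variety over an algebraically closed field of characteristic zero, and let $\Delta\ge 0$ be a $\Q$-divisor with $r(K_X+\Delta)$ Cartier. Given nonzero ideal sheaves $\a_i$ and real numbers $s_i\ge0$, choose a log resolution $\pi:\widetilde X\to X$ with $\a_i\sO_{\widetilde X}=\sO_{\widetilde X}(-F_i)$. The associated multiplier ideal of the pair $(X,\Delta)$ is
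\[
\J(\a_0^{s_0}\cdots\a_n^{s_n})=\pi_*\sO_{\widetilde X}\bigl(\lceil K_{\widetilde X}-\pi^*(K_X+\Delta)-\textstyle\sum s_iF_i\rceil\bigr).
\]
We suppress the pair from the notation.

When $X$ is smooth and $\Delta=0$, Demailly, Ein and Lazarsfeld \cite{DEL} proved that $\J(\a^s\b^t)\subseteq\J(\a^s)\J(\b^t)$. This fails on singular varieties \cite{TW}. Takagi \cite{Ta2} and Eisenstein \cite{Ei} corrected it by the Jacobian ideal $\Jac_X$ in the $\Q$-Gorenstein case, and for log pairs Takagi \cite{Ta3} proved that
\begin{equation}\tag{A}\label{A}
\Jac_X\cdot\J\bigl(\a^s\b^t\sO_X(-r\Delta)^{1/r}\bigr)\subseteq\J(\a^s)\J(\b^t).
\end{equation}
In applications such as \cite{ELS} the number of factors is large, and one uses the iterated form
\begin{equation}\tag{B}\label{B}
\Jac_X^{\,n}\cdot\J\bigl(\a_0^{s_0}\cdots\a_n^{s_n}\sO_X(-r\Delta)^{n/r}\bigr)\subseteq\J(\a_0^{s_0})\cdots\J(\a_n^{s_n}).
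\end{equation}
Smolkin \cite{Sm} later refined the test ideal version of \eqref{A}, replacing the Jacobian ideal by a Cartier algebra attached to the diagonal; see \cite{CS} for several factors. For symbolic powers on singularities of klt type, Luo and Polstra \cite{LP} avoid the Jacobian ideal by dividing exponents by the $F$-signature. To our knowledge, the exponent $n$ in \eqref{B} has not been lowered in general.

We show that this exponent is never asymptotically optimal. For a closed point $x\in X$, let $\sigma(x,X)\in[0,1]$ be the lower limit of the $F$-signatures of the reductions of $\sO_{X,x}$ modulo $p$ (see Section \ref{sec4}). Over $\mathbb C$, it is positive exactly when $X$ is of klt type at $x$, by \cite{AA} and \cite{LP}.

\begin{mainthm}[Theorems \ref{main} and \ref{main2}]
Let $(X,\Delta)$ and $r$ be as above, and let $d=\dim X\ge1$.
\begin{enumerate}
\item There is $\varepsilon>0$, depending only on $X$, such that
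\[
\Jac_X^{\lceil(1-\varepsilon)n\rceil+d-1}\cdot\J\bigl(\a_0^{s_0}\cdots\a_n^{s_n}\sO_X(-r\Delta)^{n/r}\bigr)\subseteq\prod_{i=0}^n\J(\a_i^{s_i})
\]
for all $n\ge1$, all $\a_i$ and all $s_i$.
\item At a closed point $x$, this inclusion holds with $\varepsilon=\sigma(x,X)$.
\item If $x$ is a singular closed point, then for all $\a,\b,s,t$,
\[
\Jac_X\cdot\J\bigl(\a^s\b^t\sO_X(-r\Delta)^{1/r}\bigr)\subseteq\J(\a^s)\,\J\bigl(\b^t\m_x^{\sigma(x,X)}\bigr).
\]
\end{enumerate}
\end{mainthm}

On every Du Val singularity of type $A$, the constant $\sigma(x,X)$ is the largest possible in both (2) and (3), and the exponent in (2) is within $1$ of the optimal one for every $n$ (Example \ref{typeA}). Theorem \ref{main} also improves, in the same way as (1), the iterate of the finer formula \cite[Theorem 3.5]{Ta3}.

Parts (1) and (2) come from an exact result on test ideals $\tau$ in positive characteristic (Theorem \ref{criterion}). A correction $\fc$ per factor suffices, up to one fixed element, if and only if
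\[
v(\tau(f^s))\le s\,v(f)+v(\fc)
\]
for all functions $f$, exponents $s$ and divisorial valuations $v$. The fixed element can then be taken to be $c^{d-1}$ for any $c$ in the Jacobian ideal. The proof combines a theorem of Hochster and Huneke \cite{HH2} with a Brian\c{c}on--Skoda argument modeled on that of Ma, McDonald, R.G. and Schwede \cite{MMRS}. We then verify the valuative inequality in two ways. One uses a determinant and is close to the bound of \cite{LP} for valuations of splitting ideals. The other uses the poles of Taylor coefficients along the singular locus; Taylor expansions also give the uniformity in $p$ in \cite{AA} and \cite{LP}. Remark \ref{open} lists what we leave open.

\section{Preliminaries on test ideals and Taylor expansions}
This section collects the facts in positive characteristic that we need. In Sections 1--3, $k$ is a perfect field of characteristic $p>0$, and $S$ is a geometrically integral normal $k$-algebra of dimension $d\ge1$, generated by $y_1,\dots,y_m$, with fraction field $K$. We let $(R,\m)$ be the localization of $S$ at a maximal ideal, and $\Delta\ge0$ a $\Q$-divisor on $\Spec R$ with $r(K_R+\Delta)$ Cartier. The Jacobian ideal $\Jac$ is the $d$-th Fitting ideal of the module of differentials over $k$. We write $q=p^e$.

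By a \emph{valuation} $v$ we mean the order of vanishing along a prime divisor on a normal scheme that is proper and birational over $\Spec R$. Its valuation ring is denoted by $V$.

A \emph{formal product} is an expression $\a=\prod_j I_j^{t_j}$ with finitely many nonzero ideals $I_j$ and real numbers $t_j\ge0$. We put
\[
\a^{\qq}=\prod_j I_j^{\lceil t_jq\rceil},\qquad v(\a)=\sum_j t_j\,v(I_j),\qquad \fd=R(-r\Delta)^{1/r}.
\]

Consider the additive maps $\phi:K\to K$ with $\phi(u^qf)=u\phi(f)$. Let $\C_e$ be the set of those sending $R$ into $R$, and $\C_e^\Delta$ the set of those sending $R(\lceil(q-1)\Delta\rceil)$ into $R$. Their values at $f\in K^\times$ form fractional ideals $\C_e(f)$ and $\C_e^\Delta(f)$. Note that
\begin{equation}\label{twist}
\phi(u\,\cdot)\in\C_e^\Delta\quad\text{for all }\phi\in\C_e\text{ and }u\in\fd^{\qq}.
\end{equation}

\begin{propdef}[{\cite[Definition-Proposition 3.3]{BSTZ}}]\label{tau}
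Let $\tau(\a)$ denote the big generalized test ideal of $(R,\Delta)$ and a formal product $\a$. There is a nonzero $b\in R$ such that, for every $e_0\ge1$,
\[
\tau(\a)=\sum_{e\ge e_0}\ \sum_{\phi\in\C_e^\Delta}\phi\bigl(b\,\a^{\qq}\bigr),
\]
and the same holds for every nonzero multiple of $b$. We call such a $b$ a \emph{test element for $\a$}.
\end{propdef}

Bounded changes in the rounding of exponents are absorbed by $b$. In particular, $\tau(\a)$ does not change when $I^tI^{t'}$ is rewritten as $I^{t+t'}$. We also have $I\tau(\a)\subseteq\tau(I\a)$ for every nonzero ideal $I$.

\begin{lem}[{cf.~\cite[Theorem 3.4]{HH2}}]\label{HH}
For $c\in\Jac_R$ and $e\ge1$, there are $\phi_1,\dots,\phi_l\in\C_e$ and $w_1,\dots,w_l\in R$ such that
\[
c^qf=\sum_{j=1}^l\phi_j(f)^q\,w_j\quad\text{for all }f\in K.
\]
\end{lem}
\begin{proof}
The assertion is that multiplication by $c$ on $R^{1/q}$ factors through a finite free $R$-module. The elements $c$ with this property form an ideal, namely the annihilator of the extension class of a free presentation of $R^{1/q}$. This ideal commutes with localization and with the extension $k\subseteq\bar k$, so it is enough to treat $S$ when $k=\bar k$. By the cited theorem, $\Jac_S$ is then generated by elements $c$ for which there is a separable Noether normalization $A\subseteq S$ with $cS^{1/q}\subseteq S[A^{1/q}]\cong S\otimes_AA^{1/q}$. The last module is free over $S$.
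\end{proof}

A \emph{coordinate system} is a tuple $z=(z_1,\dots,z_d)$ in $S$ such that $\eta=dz_1\wedge\dots\wedge dz_d$ is nonzero in $\Omega^d_{K/k}$. Its \emph{Taylor map} is the unique $k$-algebra homomorphism
\[
T:K\to K[[\xi_1,\dots,\xi_d]]\quad\text{with}\quad T(z_i)=z_i+\xi_i,\quad T(f)\equiv f \bmod(\xi).
\]
These two definitions make sense in characteristic zero as well.

Each $f\in K$ is uniquely a sum $\sum f_\alpha^qz^\alpha$ with $0\le\alpha_i<q$. Set $\Phi_e(f)=f_{(q-1,\dots,q-1)}$. Then
\begin{equation}\label{coefficient}
\Phi_e(f)^q\text{ is the coefficient of }(\xi_1\cdots\xi_d)^{q-1}\text{ in }T(f).
\end{equation}
The map $f\eta\mapsto\Phi_e(f)\eta$ is the trace of Frobenius \cite[Section 1.3]{BK}, and $\Phi_{e+e'}=\Phi_e\circ\Phi_{e'}$. Choose $h=h_z\in R$ with $\Div h=r(\Div\eta+\Delta)$. Duality for Frobenius gives
\begin{equation}\label{duality}
\C_e^\Delta=\{\Phi_e(u\,\cdot)\mid r\Div u\ge(q-1)\Div h\}\cup\{0\}.
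\end{equation}
We put
\[
\rho_e=\lceil(q-1)/r\rceil,\qquad\Psi_e=\Phi_e(h^{\rho_e}\,\cdot)\in\C_e^\Delta.
\]

Following \cite[Definition 3.3]{Ta3}, let $\I_{r,\Delta}$ be the ideal such that the image of $(\Omega_R^d)^{\otimes r}$ in $R(r(K_R+\Delta))$ is $\I_{r,\Delta}\,R(r(K_R+\Delta))$. We have
\begin{equation}\label{Ir}
v(\I_{r,\Delta})=\min_z v(h_z),\qquad \Jac_R^{\,r}\cdot R(-r\Delta)\subseteq\I_{r,\Delta},
\end{equation}
where $z$ runs over the coordinate systems chosen from $y_1,\dots,y_m$. The equality follows from the definition, and the inclusion is recorded in \emph{loc.~cit.}

\begin{lem}\label{one level}
For every nonzero $f\in R$, one has $\tau((hf)^{1/q})\subseteq\Psi_e(fR)$.
\end{lem}
\begin{proof}
By \eqref{duality}, the left side is generated by elements $\Phi_{e+e'}(u(hf)^{q'})$ with $q'=p^{e'}$ and $r\Div u\ge(qq'-1)\Div h$. Put $u'=uh^{-q'(\rho_e-1)}$. Since $r(\rho_e-1)\le q-1$, we have $r\Div u'\ge(q'-1)\Div h$, and so $\Phi_{e'}(u')\in R$. The element in question equals $\Psi_e(f\Phi_{e'}(u'))$.
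\end{proof}

\section{A valuative criterion for subadditivity}
In this section we show that the best correction per factor is the following function on valuations.

\begin{defn}
The \emph{defect} of $(R,\Delta)$ at a valuation $v$ is
\[
\kappa(v)=\sup\{\,v(\tau(f^s))-s\,v(f)\mid 0\ne f\in R,\ s>0\,\}.
\]
\end{defn}

We need a Brian\c{c}on--Skoda lemma for modules whose rank will grow with $q$. Its proof adapts the method of \cite{MMRS}. Fix a nonzero test element $b_0$ in the sense of tight closure \cite{HH1}, so that $b_0N^*\subseteq N$ for every submodule $N$ of a finitely generated $R$-module.

\begin{lem}\label{BS}
Let $M$ be a submodule of a finite free $R$-module $F$. Suppose that $\theta_1,\dots,\theta_n\in F\otimes K$ lie in $VM$ for every valuation $v$. Let $N\subseteq F^{\otimes n}$ be spanned by the pure tensors having at most $d-1$ factors outside $M$. Then $b_0\,\theta_1\otimes\dots\otimes\theta_n\in N$.
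\end{lem}
\begin{proof}
Since $R$ is normal, each $\theta_i$ lies in $F$. Put $\theta=\theta_1\otimes\dots\otimes\theta_n$. We may assume that $n\ge d$.

For a map $\alpha:P\to Q$ of vector bundles on a scheme, consider the complex
\[
C=\bigl[\,P\xrightarrow{(1,-\alpha)}P\oplus Q\,\bigr]
\]
in degrees $-1$ and $0$. It has $H^0(C)=Q$. The summand $P$ in degree $0$ is a subcomplex, with quotient $[P\to Q]$. Let $W_j\subseteq C^{\otimes n}$ be spanned by the tensors with at least $n-j$ factors in this subcomplex, and put
\[
D(\alpha)=C^{\otimes n}/W_{d-1}.
\]
This is a bounded complex of vector bundles in degrees $\le0$, equipped with a map $Q^{\otimes n}\to D(\alpha)$. It is functorial in $Q$ and commutes with pullback. The quotient $W_j/W_{j-1}$ is a direct sum of copies of $[P\to Q]^{\otimes j}\otimes P^{\otimes(n-j)}$. If $\alpha$ is surjective, this quotient has cohomology only in degree $-j$, so $D(\alpha)$ has cohomology only in degrees $\le-d$.

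Now choose $\alpha:P\to F$ with $P$ finite free and with image $M$. Then $H^0(D(\alpha))=F^{\otimes n}/N$. Take a projective birational morphism $Y\to\Spec R$, with $Y$ normal, such that the image $Q$ of $P\otimes\sO_Y\to F\otimes\sO_Y$ is locally free. One such $Y$ is the normalized graph of the rational map, defined by $M$, to a Grassmannian of quotients of $P$. Let $\alpha':P\otimes\sO_Y\to Q$ be the resulting surjection.

Each $\theta_i$ is a rational section of $Q$ that is regular in codimension one, hence a global section. The fibers of $Y\to\Spec R$ have dimension at most $d-1$, so coherent sheaves on $Y$ have no cohomology in degrees $\ge d$. It follows that $\mathbb H^0(Y,D(\alpha'))=0$. By functoriality for $Q\to F\otimes\sO_Y$, the image of $\theta$ vanishes in
\[
\mathbb H^0(Y,D(\alpha)\otimes\sO_Y)=H^0\bigl(D(\alpha)\otimes_R\mathbf R\Gamma(Y,\sO_Y)\bigr).
\]
By \cite[Theorem 1.5]{Bh}, there is a finite extension domain $R'$ of $R$ such that $R\to R'$ factors through $\mathbf R\Gamma(Y,\sO_Y)$ in the derived category. Hence $\theta$ vanishes in $(F^{\otimes n}/N)\otimes_RR'$. Contraction from a finite extension is contained in tight closure, so $\theta\in N^*$ and $b_0\theta\in N$.
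\end{proof}

\begin{thm}\label{criterion}
For a formal product $\fc$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa(v)\le v(\fc)$ for every valuation $v$.
\item[(b)] For all nonzero $c\in\Jac_R$, all $n\ge1$ and all formal products $\a_0,\dots,\a_n$,
\[
c^{d-1}\,\tau(\a_0\cdots\a_n\,\fc^n)\subseteq\tau(\a_0)\cdots\tau(\a_n).
\]
\item[(c)] For every nonzero $f\in R$ and every $s>0$, there is a nonzero $c\in R$ such that $c\,\tau(f^{(n+1)s}\fc^n)\subseteq\tau(f^s)^{n+1}$ for all $n\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (b) implies (c). Assume (c). The ideal $\tau(f^{(n+1)s}\fc^n)$ contains $f^{\lceil(n+1)s\rceil}\fc^{\langle n\rangle}\tau(R)$, so
\[
(n+1)\,v(\tau(f^s))\le(n+1)s\,v(f)+n\,v(\fc)+O(1).
\]
Letting $n\to\infty$ gives (a).

Assume (a). Fix a coordinate system and an integer $e$, and write $\Psi=\Psi_e$. By Lemma \ref{one level},
\begin{equation}\label{val}
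q\,v(\Psi(fR))\le v(hf)+q\,v(\fc)
\end{equation}
for all nonzero $f\in R$. Replacing $f$ by $u^qf$ adds $q\,v(u)$ to both sides, so \eqref{val} holds for all $f\in K^\times$.

Regard $E=\End_{K^q}(K)$ as a $K$-vector space through the target. For $u\in K$, define $[u]\in E$ by $[u](f)=\Psi(uf)^q$. The map $u\mapsto[u]$ is a $K^q$-linear isomorphism from $K$ onto $\Hom_{K^q}(K,K^q)$, and it identifies $E$ with $K\otimes_{K^q}K$. Let $M\subseteq E$ be the $R$-span of the $[u]$ with $u\in R$.

\begin{cl}
If $g\in h\,\fc^{\qq}$, then $g\cdot\id\in VM$ for every valuation $v$.
\end{cl}
\begin{proof}[Proof of Claim]
The $V^q$-span of the $[u]$ with $u\in R$ is a lattice in $\Hom_{K^q}(K,K^q)$. Take a basis $(\lambda_j)$ of this lattice, and let $(f_j)$ be the dual basis of $K$ over $K^q$. Then $\lambda_j\in VM$ and $\id=\sum_jf_j\lambda_j$. For $u\in R$ we have $[u](f_j)\in V^q$, which means that $\Psi(f_jR)\subseteq V$. Now \eqref{val} gives $v(gf_j)\ge0$.
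\end{proof}

Apply Lemma \ref{HH} to $c$. Define $K$-linear maps $\iota:E\to K^l$ and $\beta:K^l\to E$ by
\[
\iota([u])=(\phi_j(u)^q)_j,\qquad\beta\bigl((t_j)_j\bigr)=c^{-q}\sum_jt_j[w_j].
\]
Then $\beta\iota$ is the identity, $\iota(M)\subseteq R^l$ and $\beta(R^l)\subseteq c^{-q}M$. Let $g_1,\dots,g_n\in h\,\fc^{\qq}$. By the Claim, Lemma \ref{BS} applies to $\iota(M)\subseteq R^l$ and $\theta_i=\iota(g_i\cdot\id)$. Applying $\beta^{\otimes n}$, we find that
\[
b_0\,c^{q(d-1)}g_1\cdots g_n\cdot\id^{\otimes n}\in E\otimes_K\dots\otimes_KE
\]
is a sum of pure tensors with all factors in $M$. Evaluating at $f_1,\dots,f_n\in R$ gives
\begin{equation}\label{key}
b_0\,c^{q(d-1)}\prod_{i=1}^ng_if_i\ \in\ \prod_{i=1}^n\Psi(f_iR)^{[q]}.
\end{equation}

Choose $b$ that is a test element for each $\a_i$ and for $\a_0\cdots\a_n\fc^n$, where $\fc^n$ is written as a product of $n$ copies of $\fc$. Use Proposition-Definition \ref{tau} with the test element $b_0h^nb^{n+1}$. It shows that $\tau(\a_0\cdots\a_n\fc^n)$ is generated by the elements
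\[
\phi\Bigl(f_0\,b_0\prod_{i=1}^ng_if_i\Bigr)\qquad\bigl(e\ge1,\ \phi\in\C_e^\Delta,\ f_i\in b\,\a_i^{\qq},\ g_i\in h\,\fc^{\qq}\bigr).
\]
By \eqref{key}, the product of such an element with $c^{d-1}$ lies in $\phi(f_0R)\prod_{i=1}^n\Psi_e(f_iR)$. This ideal is contained in $\prod_{i=0}^n\tau(\a_i)$, which proves (b).
\end{proof}

\section{Bounds for the defect}
We now give two upper bounds for $\kappa$. Since $\tau(f^s)$ contains $\C_e^\Delta(bf^{\lceil sq\rceil})$ for a test element $b$ and every $e$, we have
\begin{equation}\label{limit}
\kappa(v)\le\liminf_{e\to\infty}\ \frac1q\,\sup_{0\ne f\in R}\bigl(q\,v(\C_e^\Delta(f))-v(f)\bigr).
\end{equation}

Let $a_e$ be the largest rank of a free direct summand of $R^{1/q}$, and put $\sigma_e=a_e/q^d$. The limit $\sigma(R)=\lim\sigma_e$ exists and is the \emph{$F$-signature} of $R$ (see \cite{HL}, \cite{Tu}). For each $e$, choose $u_i\in R$ and $\pi_i\in\C_e$, for $1\le i\le a_e$, with $\pi_i(u_j)=\delta_{ij}$.

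Part (2) of the next lemma gives, in the limit, the inequality of Luo and Polstra \cite{LP} between the $\alpha_F$-invariant and the $F$-signature. We prove it along with (1).

\begin{lem}\label{lattice}
Let $v$ be a valuation and $f\in K^\times$.
\begin{enumerate}
\item One has $q\,v(\C_e(f))\le v(f)+q(1-\sigma_e)\,v(\Jac_R)$.
\item If $f\in R$ and $\C_e(f)\subseteq\m$, then $v(f)\ge q\,\sigma_e\,v(\m)$.
\end{enumerate}
\end{lem}
\begin{proof}
We compute lengths over the discrete valuation ring $V^q$, whose normalized valuation is $v/q$. Let $L\subseteq K$ be the $V^q$-span of $R$. It is a ring, and it is free of rank $q^d$ over $V^q$. The set
\[
L'=\{g\in K\mid\phi(g)\in V\text{ for all }\phi\in\C_e\}
\]
is an $L$-module containing $L$. Choose $c\in\Jac_R$ with $v(c)=v(\Jac_R)$. Lemma \ref{HH} gives $c^qL'\subseteq L$, so $L'$ is also free of rank $q^d$.

The $V^q$-linear map $\pi:L'\to(V^q)^{a_e}$, $g\mapsto(\pi_i(g)^q)_i$, is already surjective on $L$. Hence $L'/L$ is a quotient of $\ker\pi$, which is free of rank $q^d-a_e$. As $c^q$ kills $L'/L$, we get
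\[
\len(L'/L)\le(q^d-a_e)\,v(c).
\]
The extension $K/K^q$ is purely inseparable, so multiplication by $f$ has determinant $f^{q^d}$. Its normalized valuation is $q^{d-1}v(f)$.

For (1), multiply $f$ by a $q$-th power so that $v(\C_e(f))=0$. Then $fL\subseteq L'$, and
\[
0\le\len(L'/fL)=\len(L'/L)+q^{d-1}v(f).
\]
Dividing by $q^{d-1}$ gives the assertion. For (2), all entries of $\pi(fL)$ have normalized valuation at least $v(\m)$. Therefore $q^{d-1}v(f)=\len(L/fL)\ge a_e\,v(\m)$.
\end{proof}

\begin{prop}\label{signature}
\leavevmode
\begin{enumerate}
\item For every valuation $v$,
\[
\kappa(v)\le(1-\sigma(R))\,v(\Jac_R)+v(\fd).
\]
\item If $R$ is singular and $0\le\sigma<\sigma(R)$, then
\[
\Jac_R\cdot\tau(\a\b\,\fd)\subseteq\tau(\a)\,\tau(\b\,\m^\sigma)
\]
for all formal products $\a$ and $\b$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose $u\in\fd^{\qq}$ of least value, so that $v(u)=q\,v(\fd)+O(1)$. By \eqref{twist}, $\C_e(uf)\subseteq\C_e^\Delta(f)$. Apply Lemma \ref{lattice} (1) to $uf$ and use \eqref{limit}.

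(2) Let $c\in\Jac_R\subseteq\m$. The map $\mathrm{pr}(f)=f-\sum_i\pi_i(f)^qu_i$ projects the $R^q$-module $R$ onto a direct summand that has no nonzero free summand. Hence every element of $\C_e$ maps $\mathrm{pr}(R)$ into $\m$. Applying $\mathrm{pr}$ to the identity of Lemma \ref{HH} gives
\[
c^qf=\sum_i\pi_i(f)^q\,c^qu_i+\sum_j\phi_j(f)^q\,\mathrm{pr}(w_j).
\]
We also have $\C_e(c^qu_i)\subseteq\m$. So in Lemma \ref{HH} we may assume that $\C_e(w_j)\subseteq\m$ for all $j$. For all large $e$ we have $q\sigma_e\ge\lceil\sigma q\rceil$, and then each $w_j$ is integral over $\m^{\lceil\sigma q\rceil}$ by Lemma \ref{lattice} (2). Since $R$ is analytically unramified, there is a nonzero $b_1$ with $b_1\overline{\m^i}\subseteq\m^i$ for all $i$.

Let $b$ be a test element for $\a$, for $\b\,\m^\sigma$ and for $\a\b\,\fd$. The ideal $\tau(\a\b\,\fd)$ is generated by the elements $\phi(b_1guf)$ with $e$ large, $\phi\in\C_e^\Delta$, $f\in b\,\a^{\qq}$, $g\in b\,\b^{\qq}$ and $u\in\fd^{\qq}$. We have
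\[
c\,\phi(b_1guf)=\sum_j\phi_j(uf)\,\phi(g\,b_1w_j).
\]
Here $\phi_j(uf)\in\tau(\a)$ by \eqref{twist}, and $\phi(g\,b_1w_j)\in\tau(\b\,\m^\sigma)$.
\end{proof}

This gives no gain when $\sigma(R)=0$. For that case we use the following observation, in the spirit of Nobile's theorem \cite{No}: above every singular point, some Taylor coefficient has a pole.

\begin{lem}\label{poles}
Let $S$ be as before, but allow $k$ to have characteristic zero. For every coordinate system there are an integer $B\ge1$ and an identity
\begin{equation}\label{unit}
1=\sum_\nu c_\nu\,\omega_\nu,\qquad c_\nu\in\Jac_S,
\end{equation}
in which each $\omega_\nu$ is a product of at most $B$ coefficients of monomials of degree at most $B$ in $T(y_1),\dots,T(y_m)$.
\end{lem}
\begin{proof}
Let $S'\subseteq K$ be the $S$-algebra generated by all coefficients of the $T(y_i)$. We must show that $\Jac_SS'=S'$. Suppose not, and let $k'$ be the residue field of a maximal ideal of $S'$ containing $\Jac_S$. The map $T$ induces a $k'$-algebra homomorphism $S\otimes_kk'\to k'[[\xi]]$. The preimage of $(\xi)$ is a $k'$-rational point at which the Jacobian ideal vanishes, so it is a singular point.

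Let $\widehat\sO$ be the completed local ring at that point. It is a normal domain of dimension $d$, since $S\otimes_kk'$ is normal and excellent. The induced map $\widehat\sO\to k'[[\xi]]$ is surjective, because its image contains $\xi_1,\dots,\xi_d$. Comparing dimensions, we see that it is an isomorphism, a contradiction.
\end{proof}

We return to characteristic $p$. Given a coordinate system and a valuation $v$, let $H\subseteq K[[\xi]]$ be the $V$-span of $T(R)$. It is a ring containing $V[\xi]$.

\begin{lem}\label{socle}
Let $w\in K^\times$. Suppose that $H$ contains an element congruent to $w(\xi_1\cdots\xi_d)^{q-1}$ modulo $(\xi_1^q,\dots,\xi_d^q)$. Then, for all nonzero $f\in R$,
\[
q\,v(\C_e^\Delta(f))\le v(f)+\rho_e\,v(h)+v(w).
\]
\end{lem}
\begin{proof}
Write the element as $\sum_it_iT(g_i)$ with $t_i\in V$ and $g_i\in R$. Multiply it by $T(h^{\rho_e}f)$ and take the coefficient of $(\xi_1\cdots\xi_d)^{q-1}$. By \eqref{coefficient}, this gives $w\,h^{\rho_e}f=\sum_it_i\Psi_e(g_if)^q$.
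\end{proof}

\begin{prop}\label{general}
Suppose that an identity \eqref{unit}, with one and the same $B$, holds for each coordinate system chosen from $y_1,\dots,y_m$. Put $\varepsilon=B^{-3}$. Then, for every valuation $v$,
\[
\kappa(v)\le\frac1r\,v(\I_{r,\Delta})-\varepsilon\,v(\Jac_R)\le\frac{1-\varepsilon}{r}\,v(\I_{r,\Delta})+\varepsilon\,v(\fd).
\]
\end{prop}
\begin{proof}
The second inequality follows from \eqref{Ir}. For the first, choose the coordinate system so that $v(h)=v(\I_{r,\Delta})$. If $v(\Jac_R)=0$, apply Lemma \ref{socle} with $w=1$ and use \eqref{limit}. Assume from now on that $v(\Jac_R)>0$.

Let $\varpi$ be a uniformizer of $V$. Let $\Lambda_j$ be the least nonnegative integer such that $\varpi^{\Lambda_j}T(y_i)$ has coefficients in $V$ in all degrees $\le j$, for all $i$. Then $\Lambda_0=0$, and \eqref{unit} gives $B\Lambda_B\ge v(\Jac_R)$. So there is $j$ with $1\le j\le B$ and
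\[
\lambda:=\Lambda_j-\Lambda_{j-1}\ge v(\Jac_R)/B^2>0.
\]
Choose $i$ such that $T(y_i)$ has a coefficient of value $-\Lambda_j$ in degree $j$. The terms of degree $<j$ in $\varpi^{\Lambda_{j-1}}T(y_i)$ lie in $V[\xi]$. Subtracting them, we obtain an element
\[
G=\varpi^{-\lambda}G_0+(\text{terms of degree}>j)\in H,
\]
where $G_0\in V[\xi]$ is homogeneous of degree $j$ and nonzero modulo $\varpi$.

Put $l=\lfloor(q-1)/j\rfloor$. The form $G_0^l$ is nonzero modulo $\varpi$, so some monomial $\xi^\alpha$ of degree $jl\le q-1$ occurs in it with a unit coefficient. Modulo $(\xi_1^q,\dots,\xi_d^q)$, the only nonzero monomial of degree at least $d(q-1)$ is $(\xi_1\cdots\xi_d)^{q-1}$. Therefore
\[
G^l\,\xi_1^{q-1-\alpha_1}\cdots\xi_d^{q-1-\alpha_d}\equiv w\,(\xi_1\cdots\xi_d)^{q-1}\quad\text{with }v(w)=-\lambda l.
\]
Lemma \ref{socle} and \eqref{limit} give $\kappa(v)\le v(h)/r-\lambda/j$. Finally, $\lambda/j\ge\varepsilon\,v(\Jac_R)$.
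\end{proof}

\section{Subadditivity formulas for multiplier ideals}\label{sec4}
In this section we transfer the preceding results to characteristic zero. From now on, $(X,\Delta)$, $r$ and $d$ are as in the Introduction. Formal products, $\fd=\sO_X(-r\Delta)^{1/r}$ and $\I_{r,\Delta}$ are defined as before.

Given a closed point $x$ and finitely many further data on $X$, we choose a model over a finitely generated $\Z$-subalgebra $A$ of the ground field. A subscript $\mu$ denotes the fiber over a closed point $\mu\in\Spec A$, and we write $R_\mu=\sO_{X_\mu,x_\mu}$. A statement holds for \emph{general} $\mu$ if it holds for all closed points of a dense open subset. We use three standard facts.
\begin{itemize}
\item The ideals $\Jac_X$, $\sO_X(-r\Delta)$ and $\I_{r,\Delta}$, as well as products and colons of ideals, commute with reduction for general $\mu$. In particular, if $I_\mu\subseteq I'_\mu$ at $x_\mu$ for general $\mu$, then $I\subseteq I'$ at $x$.
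\item For a formal product $\a$ with rational exponents, $\J(\a)_\mu=\tau(\a_\mu)$ for general $\mu$ (\cite[Theorem 6.8]{HY}, \cite[Theorem 3.2]{Ta1}; see \cite[Theorem 1.4]{Ta3}).
\item A multiplier ideal does not change when its exponents are increased by sufficiently small amounts.
\end{itemize}
Following Takagi and Yamaguchi \cite[Definition 4.1]{TY}, we put
\[
\sigma(x,X)=\sup_U\ \inf_{\mu\in U}\sigma(R_\mu),
\]
where $U$ runs over the dense open subsets of $\Spec A$ and $\mu$ over their closed points. This number does not depend on the model.

\begin{prop}\label{transfer}
Let $\fc$ be a formal product on $X$ with rational exponents. Suppose that, for general $\mu$, the defect of $(R_\mu,\Delta_\mu)$ satisfies $\kappa(v)\le v(\fc_\mu)$ for all $v$. Then
\[
\Jac_X^{d-1}\cdot\J(\a_0\cdots\a_n\,\fc^n)\subseteq\J(\a_0)\cdots\J(\a_n)\quad\text{at }x
\]
for all $n\ge1$ and all formal products $\a_0,\dots,\a_n$.
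\end{prop}
\begin{proof}
We may assume that $X$ is affine and that all exponents are rational. Fix a nonzero $c\in\Jac_X$, and enlarge the model to include $c$ and the $\a_i$. Theorem \ref{criterion} applies for general $\mu$, and the facts above give $c^{d-1}\J(\a_0\cdots\a_n\fc^n)\subseteq\prod\J(\a_i)$ at $x$. In characteristic zero, the powers $c^{d-1}$ generate $\Jac_X^{d-1}$, by polarization.
\end{proof}

\begin{thm}\label{main}
There is $\varepsilon\in(0,1]$, depending only on $X$, such that
\[
\Jac_X^{d-1}\cdot\J\Bigl(\a_0\cdots\a_n\,\I_{r,\Delta}^{(1-\varepsilon)n/r}\,\fd^{\varepsilon n}\Bigr)\subseteq\J(\a_0)\cdots\J(\a_n)
\]
for all $n\ge1$ and all formal products $\a_0,\dots,\a_n$. In particular,
\[
\Jac_X^{\lceil(1-\varepsilon)n\rceil+d-1}\cdot\J(\a_0\cdots\a_n\,\fd^n)\subseteq\J(\a_0)\cdots\J(\a_n).
\]
\end{thm}

For comparison, iterating \cite[Theorem 3.5]{Ta3} requires the factor $\I_{r,\Delta}^{n/r}$ inside the multiplier ideal.

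\begin{proof}
Cover $X$ by finitely many affine open sets $\Spec S$, and fix generators $y_i$ of each $S$. By Lemma \ref{poles}, one integer $B$ serves for all the finitely many coordinate systems chosen from these generators. Put $\varepsilon=B^{-3}$.

Each coordinate system defines an \'etale map from a dense affine open subset of $X$ to $\mathbb A^d$. We choose the model so that these maps are \'etale over $A$. The Taylor maps are then defined over $A$ and commute with reduction. After enlarging $A$, the identities \eqref{unit} are also defined over $A$, and any $d$-tuple of generators that is not a coordinate system remains so after reduction. Hence Proposition \ref{general} applies, with the same $B$, for general $\mu$.

The first inclusion now follows from Proposition \ref{transfer} with $\fc=\I_{r,\Delta}^{(1-\varepsilon)/r}\fd^\varepsilon$, applied at each closed point. The second follows from the first, because $\Jac_X^r\,\sO_X(-r\Delta)\subseteq\I_{r,\Delta}$ and $I^{\lceil t\rceil}\J(\a)\subseteq\J(\a I^t)$.
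\end{proof}

\begin{thm}\label{main2}
Let $x\in X$ be a closed point and $\sigma=\sigma(x,X)$.
\begin{enumerate}
\item For all $n\ge1$ and all formal products $\a_0,\dots,\a_n$,
\[
\Jac_X^{d-1}\cdot\J\bigl(\a_0\cdots\a_n\,\Jac_X^{(1-\sigma)n}\,\fd^n\bigr)\subseteq\J(\a_0)\cdots\J(\a_n)\quad\text{at }x.
\]
In particular, the second inclusion of Theorem \ref{main} holds at $x$ with $\varepsilon=\sigma$.
\item If $x$ is singular, then for all formal products $\a$ and $\b$,
\[
\Jac_X\cdot\J(\a\b\,\fd)\subseteq\J(\a)\,\J(\b\,\m_x^\sigma).
\]
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\gamma>1-\sigma$ be rational. For general $\mu$ we have $1-\sigma(R_\mu)\le\gamma$. By Proposition \ref{signature} (1), Proposition \ref{transfer} applies to $\fc=\Jac_X^\gamma\fd$. It remains to take $\gamma$ so close to $1-\sigma$ that the multiplier ideal on the left does not change.

(2) By \eqref{A}, we may assume that $\sigma>0$ and work at $x$. We may also assume that the exponents in $\a$ and $\b$ are rational. Choose a rational $\delta>0$ with $\J(\a\b\,\fd)=\J(\a\b\,\m_x^\delta\,\fd)$, and a rational $\sigma'\in(0,\sigma)$ with $\sigma'+\delta\ge\sigma$. For general $\mu$, the ring $R_\mu$ is singular and $\sigma(R_\mu)>\sigma'$. Applying Proposition \ref{signature} (2) to the reductions of $\a$ and $\b\,\m_x^\delta$, we obtain
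\[
\Jac_X\cdot\J(\a\b\,\fd)\subseteq\J(\a)\,\J(\b\,\m_x^{\delta+\sigma'})\subseteq\J(\a)\,\J(\b\,\m_x^\sigma)\quad\text{at }x.\qedhere
\]
\end{proof}

\section{Optimality of the exponents}
We first check that the constants in Theorem \ref{main2} cannot be improved.

\begin{ex}\label{typeA}
Let $\ell\ge2$, $S=k[u^\ell,uw,w^\ell]$, $X=\Spec S$ and $\Delta=0$. The origin $x$ is a singularity of type $A_{\ell-1}$, and $\sigma=\sigma(x,X)=1/\ell$ by \cite{HL}. The element $f=u^\ell$ belongs to $\Jac_X$. The cover $\mathbb A^2\to X$ is \'etale in codimension one, so multiplier ideals on $X$ are the contractions of those on $\mathbb A^2$. In particular, $\J(f^{1/\ell})\subseteq\m_x$. Let $v$ be the monomial valuation with $v(u)=1$ and $v(w)=\ell-1$. It has log discrepancy $\ell$ on $\mathbb A^2$, and $v(f)=v(\m_x)=\ell$.

Suppose that $\Jac_X^\nu\cdot\J(f^{(n+1)/\ell})\subseteq\J(f^{1/\ell})^{n+1}$ at $x$. The left side contains $f^{\nu+\lceil(n+1)/\ell\rceil}$. Applying $v$ gives
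\[
\nu\ge n+1-\lceil(n+1)/\ell\rceil=\lceil(1-\sigma)n\rceil.
\]
On the other hand, $\nu=\lceil(1-\sigma)n\rceil+1$ works for all ideals, by Theorem \ref{main2} (1).

Next let $\sigma'>\sigma$ and $0<\delta<\min\{1,\sigma'-\sigma\}$. Put $\a=f^{1/\ell}$ and $\b=f^{1-1/\ell}(uw)^{1-\delta}$. Then $\J(\a\b)=fS$, so $f^2\in\Jac_X\cdot\J(\a\b)$. However,
\[
v\bigl(\J(\b\,\m_x^{\sigma'})\bigr)>(\ell-1)+(1-\delta)\ell+\sigma'\ell-\ell>\ell.
\]
Thus every element of $\J(\a)\J(\b\,\m_x^{\sigma'})$ has value greater than $2\ell=v(f^2)$, and Theorem \ref{main2} (2) fails with $\sigma'$ in place of $\sigma$.
\end{ex}

For particular singularities, Proposition \ref{transfer} can give more than the $F$-signature does. The exponent may even be independent of the number of factors.

\begin{ex}\label{quadric}
Let $X$ be the cone over a smooth quadric, of dimension $d\ge3$, with vertex $x$ and $\Delta=0$. Then $\Jac_X=\m_x$, and we claim that
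\[
\m_x^{d-1}\cdot\J(\a_0\cdots\a_n)\subseteq\J(\a_0)\cdots\J(\a_n)\quad\text{for all }n.
\]
By \cite{DEL} and Proposition \ref{transfer}, it suffices to show that $\kappa\le0$ for the general reduction at the vertex.

The space of linear forms has a basis of forms $z_1$ each of which extends to linear coordinates $y,z_1,\dots,z_d$ in which $X$ has the equation
\[
z_1y=Q(z_2,\dots,z_d),\qquad Q=z_2z_3+Q'(z_4,\dots,z_d).
\]
Reduce these data modulo $p$. Given $v$, choose $z_1$ with $v(z_1)=v(\m_x)$. For the coordinate system $z$ we may take $r=1$ and $h=z_1$. Put $\xi_i'=\xi_i-(z_i/z_1)\xi_1\in V[\xi]$ for $i\ge2$. Substitute $z_i+\xi_i=(z_i/z_1)(z_1+\xi_1)+\xi_i'$ in
\[
T(y)=Q(z_2+\xi_2,\dots,z_d+\xi_d)/(z_1+\xi_1).
\]
This shows that $T(y)$ differs from $G=Q(\xi')/(z_1+\xi_1)$ by an element of $V[\xi]$, so $G\in H$. Modulo $(\xi_1^q,\dots,\xi_d^q)$,
\[
(G\,\xi_1\,\xi_4\cdots\xi_d)^{q-1}\equiv z_1^{1-q}(\xi_1\cdots\xi_d)^{q-1}.
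\]
Lemma \ref{socle} and \eqref{limit} give $\kappa(v)\le0$.
\end{ex}

For the powers of one fixed formal product, the valuative criterion also holds in characteristic zero.

\begin{prop}\label{fixed}
Fix a formal product $\a$ and $\gamma\ge0$. Put $\fc=\Jac_X^\gamma\fd$ and $I=\J(\a)$. There is an integer $\nu$ with
\[
\Jac_X^\nu\cdot\J(\a^{n+1}\fc^n)\subseteq I^{n+1}\quad\text{for all }n\ge1
\]
if and only if $v(I)\le v(\a)+v(\fc)$ for every divisorial valuation $v$ over $X$.
\end{prop}
\begin{proof}
Necessity is proved as in the implication (c)$\Rightarrow$(a) of Theorem \ref{criterion}. Conversely, the inequalities imply that $\J(\a^{n+1}\fc^n)\subseteq\J(I^n)$. By Skoda's theorem, $\J(I^n)=I\J(I^{n-1})$ for $n\ge d$. Hence $\bigoplus_n\J(I^n)/I^{n+1}$ is finitely generated over the Rees algebra of $I$, and a single power $\Jac_X^\nu$ kills its $\Jac_X$-power torsion. By \eqref{B}, this torsion contains the image of $\J(\a^{n+1}\fc^n)$ for every $n$.
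\end{proof}

\begin{rem}\label{open}
Three questions remain. First, we do not know whether the additive term $d-1$ can be removed. Because of it, our exponent is smaller than the one in \eqref{B} only when $\varepsilon n\ge d$. Second, Theorem \ref{main2} (2) reduces to \eqref{A} when $\sigma(x,X)=0$, and we do not know whether the formula for two ideals can be improved in the same way at such points. Third, the integer $\nu$ in Proposition \ref{fixed} may depend on $\a$. We have not proved the full analogue of Theorem \ref{criterion} in characteristic zero, since the defect of a reduction modulo $p$ might exceed the defect computed with multiplier ideals.
\end{rem}

\end{document}
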